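\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\eps}{\epsilon}
\newcommand{\dx}{d^\times}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sym}{sym}

\begin{document}

\title[Sup norms of forms of minimal type]{A short proof of the sup-norm
bounds for automorphic forms of minimal type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be an $L^2$-normalized cusp form of minimal type on
$\PGL_2(\A_\Q)$, with conductor $C$ and archimedean parameter $T$. Hu, Nelson
and Saha bounded $\|\phi\|_\infty$ from above and below in terms of $C$ and
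$T$. For holomorphic forms of weight $k$ they found it to be
$C^{1/8}k^{1/4}(Ck)^{o(1)}$.

We give a simpler proof of their theorem, with the same exponents in every
aspect. At a ramified prime we use only the action of one principal congruence
subgroup, and make no computation in an induced model. At the real place, two
integrations by parts replace all uniform asymptotics of the $K$-Bessel
function. The Whittaker expansion is then estimated without truncation, and in
the same way at all heights in the cusp.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $\pi$ be a cuspidal automorphic representation of $\GL_2(\A_\Q)$. The size
of an $L^2$-normalized form $\phi=\otimes\phi_v$ in $\pi$ is sensitive to the
choice of $\phi_p$ at the ramified primes. Hu, Nelson and Saha \cite{HNS} took
$\phi_p$ to be a \emph{minimal vector} in a supercuspidal representation. They
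discovered that the Whittaker expansion of $\phi$ then runs over a single
arithmetic progression, and deduced sup-norm bounds that are sharp for
holomorphic forms. This note shows that their theorem needs very little local
information, at either the finite or the infinite places.

\subsection{Sup norms in the conductor aspect}
In level one, Iwaniec and Sarnak \cite{IS} obtained the first power saving for
Maass forms by amplification, and Xia \cite{Xia} showed from the Fourier
expansion that a holomorphic eigenform of weight $k$ has sup norm
$k^{1/4+o(1)}$. For newforms of square conductor $C$ and trivial character,
Saha \cite{Saha} proved the upper bound $C^{1/4+\eps}$. Forms of minimal type
satisfy a much stronger estimate.

\begin{theorem}[Hu--Nelson--Saha; the full hybrid form is
Theorem~\ref{t:main}]\label{t:intro}
Suppose that $\pi$ has trivial central character and conductor $C=N^4$ with $N$
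odd, and that $\pi_p$ is supercuspidal for all $p\mid N$. Let $\delta_\pi$ be an
admissible exponent towards the Ramanujan conjecture for $\pi$. If $\phi\in\pi$
is of minimal type and $\|\phi\|_2=1$, then
\[
C^{\frac18-\eps}\ll_{\pi_\infty,\eps}\|\phi\|_\infty
\ll_{\pi_\infty,\eps}C^{\frac18+\min(\frac1{32},\frac{\delta_\pi}2)+\eps}.
\]
\end{theorem}

\subsection{The simplifications}
As in \cite{HNS}, we work with the Whittaker expansion. We replace the two
technical parts of that proof.

The first is $p$-adic. In \cite[Section 2]{HNS}, the representation $\pi_p$ is
realized by compact induction, the minimal vector is carried to the Whittaker
model by an explicit intertwining integral, and the result is extended to
$\GL_2(\Z_p)$ by a decomposition involving an inert torus. The later treatment
in \cite[Appendix A]{HN} also uses an intertwining operator. Our
Lemma~\ref{l:padic} rests on one remark: a matrix with no eigenvector modulo
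$p$ has a unit in its lower left corner, and so do all its conjugates under
$\GL_2(\Z_p)$.

The second is archimedean. For Maass forms, the proof in \cite{HNS} needs the
behavior of $K_{it}(u)$, uniformly in $t$, in the oscillatory, transition and
decaying ranges. The expansion is truncated, and a sum across the turning point
is estimated once for each of the two upper bounds. We use only Bessel's
equation. Integrating it by parts gives the identity
\[
\int_0^\infty u^2\bigl(w'(u)^2+w(u)^2\bigr)\frac{du}u=\frac14+t^2
\]
for the normalized Whittaker function $w$. This leads to a single inequality
\eqref{e:master}, which contains both upper bounds. A second integration by
parts determines the even moments of $w^2$, and these force
$\|w\|_\infty\gg T^{1/6}$, with no appeal to the Airy function.

\subsection{Further remarks}
The global inputs are the same in substance as in \cite{HNS}, and are listed in
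Section~\ref{s:setup}. The use of the arithmetic progression is their idea, as
is the use of the eighth moment of Hecke eigenvalues to reach the exponent
$1/32$. Our treatment of holomorphic forms condenses Xia's argument, and lower
bounds are obtained from Whittaker functions as in \cite{Templier}. The
existence of minimal vectors and the period identity for quantum unique
ergodicity are separate results of \cite{HNS}, which we neither use nor
reprove.

It is a familiar principle of the orbit method that an eigenvector of a
congruence subgroup is localized in the Kirillov model; see
\cite{Nelson,HN} and the exposition in \cite[Section 4]{AT}. Sobolev
estimates in the Kirillov model appear in \cite{MV}, and the sampling
inequality \eqref{e:sample} comes from Gallagher's proof of the large sieve
\cite{Gallagher}. The moment formula \eqref{e:moments} is a case of the
classical Mellin transform of $K_{it}^2$. Brumley and Templier \cite{BT} used
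Stade's generalization of that transform to obtain lower bounds for Whittaker
functions. To see the exponent $1/6$, we apply an argument of Paley--Zygmund
type to moments of order about $T^{2/3}$.

\subsection*{Notations}
Put $G=\GL_2$, $\A=\A_\Q$,
$a(y)=\left(\begin{smallmatrix}y&0\\0&1\end{smallmatrix}\right)$ and
$n(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$.
Let $\psi=\prod\psi_v$ be the character of $\A/\Q$ with
$\psi_\infty(x)=e^{2\pi ix}$, so that $\psi_p$ has kernel $\Z_p$. The measure
$\dx y$ is $dy/|y|$ on $\R^\times$, and gives $\Z_p^\times$ volume $1$ on
$\Q_p^\times$. The norm $\|\phi\|_2$ refers to a fixed Haar measure on
$\PGL_2(\Q)\backslash\PGL_2(\A)$. We write $\varphi$ for Euler's function and
$d(m)$ for the divisor function. Throughout, $0<\eps\le1/4$, and from now on
implied constants depend at most on $\eps$.

\section{Local Whittaker functions}

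\subsection{Minimal vectors}\label{s:padic}
Let $p$ be odd, and let $\pi_p$ be a supercuspidal representation of $G(\Q_p)$
with trivial central character and conductor $p^{4n}$, $n\ge1$. We identify
$\pi_p$ with its $\psi_p$-Whittaker model, on which
$\|W\|^2=\int_{\Q_p^\times}|W(a(y))|^2\,\dx y$ defines a $G(\Q_p)$-invariant
norm \cite[\S2]{JL}.

By definition \cite[Definitions 2.6 and 2.13]{HNS}, a minimal vector is a
nonzero $W\in\pi_p$ such that
\begin{equation}\label{e:minimal}
\pi_p(1+p^nY)W=\psi_p\bigl(p^{-n}\tr(\beta Y)\bigr)W
\qquad\text{for all }Y\in M_2(\Z_p),
\end{equation}
and on which the torus $\Q_p[\beta]^\times$ acts by a certain character
attached to $\pi_p$. Here $\beta$ is a unit multiple of
$\left(\begin{smallmatrix}0&1\\-\alpha&0\end{smallmatrix}\right)$, where
$-\alpha\in\Z_p^\times$ is a non-square. We use only \eqref{e:minimal} and the
fact that $\beta$ has no eigenvector in $\mathbb F_p^2$.

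\begin{lemma}\label{l:padic}
Let $W$ be a minimal vector of norm $1$, and let $g\in G(\Z_p)$. There is
$b\in\Z_p^\times$ such that $|W(a(y)g)|^2=\varphi(p^n)$ if
$p^{2n}y\in b+p^n\Z_p$, and $W(a(y)g)=0$ for all other $y$.
\end{lemma}

\begin{proof}
The unit vector $\pi_p(g)W$ satisfies \eqref{e:minimal} with $g\beta g^{-1}$ in
place of $\beta$. This matrix has no eigenvector modulo $p$, so its lower left
entry $b$ is a unit. Put $F(y)=W(a(y)g)$. Taking
$Y=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ gives
\[
\psi_p(p^ny)F(y)=\psi_p(p^{-n}b)F(y),
\]
so $F$ is supported on the coset $p^{-2n}b(1+p^n\Z_p)$. Taking
$Y=\left(\begin{smallmatrix}x&0\\0&0\end{smallmatrix}\right)$ with $x\in\Z_p$
shows that $|F|$ is constant on this coset. The coset has volume
$1/\varphi(p^n)$, and $\int|F|^2\,\dx y=1$.
\end{proof}

\subsection{The real place}\label{s:arch}
We consider the following functions on $(0,\infty)$.
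\begin{itemize}
\item[] \textbf{Case 1.} $w(u)=c\,u^{1/2}K_{it}(u)$, where
$\lambda=\frac14+t^2$ is real and at least $\frac3{16}$. Put $T=1+|t|$, so that
$T^2\ll\lambda\le T^2$.
\item[] \textbf{Case 2.} $w(u)=c\,u^{k/2}e^{-u}$, where $k\ge2$. Put $T=k$.
\end{itemize}
In both cases $w$ is real, and we choose $c>0$ so that
$\int_0^\infty w^2\,\dx u=1$.

Let $P=\{u_0,u_0+h,u_0+2h,\dots\}$ with $u_0,h>0$. Every $C^1$ function
$F\ge0$ satisfies
\begin{equation}\label{e:sample}
\sum_{u\in P}F(u)\le\frac1h\int_{u_0}^\infty F(u)\,du
+\int_{u_0}^\infty|F'(u)|\,du,
\end{equation}
because $F(u)$ is at most the mean of $F$ on $[u,u+h]$ plus its variation
there.

\begin{lemma}\label{l:maass}
In Case 1 we have $T^{1/6}\ll\|w\|_\infty\le2T^{1/2}$, and
\begin{equation}\label{e:maass}
\sum_{u\in P}u^\sigma w(u)^2\le(3+h^{-1})\,T^{1+\sigma}
\qquad(0\le\sigma\le1).
\end{equation}
\end{lemma}

\begin{proof}
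With $D=u\frac d{du}$, Bessel's equation reads $D^2w-Dw=(u^2-\lambda)w$. For
$s\ge0$ put
\[
M(s)=\int_0^\infty u^sw^2\,\dx u,\qquad E(s)=\int_0^\infty u^s(Dw)^2\,\dx u.
\]
Multiply the equation by $u^sw$, respectively by $2u^sDw$, and integrate by
parts against $\dx u$. There are no boundary terms, since for each fixed $t$
both $w$ and $Dw$ decay like a power at $0$ and exponentially at $\infty$. We
get
\begin{align}
M(s+2)+E(s)&=\Bigl(\lambda+\frac{s(s+1)}2\Bigr)M(s),\label{e:first}\\
M(s+2)-E(s)&=\frac{\lambda s}{s+2}\,M(s).\label{e:second}
\end{align}

At $s=0$, \eqref{e:first} says that $M(2)+E(0)=\lambda\le T^2$. As $M(0)=1$,
H\"older's inequality gives $M(s)\le T^s$ for $0\le s\le2$. By \eqref{e:sample}
and Cauchy--Schwarz, the sum in \eqref{e:maass} is at most
\[
h^{-1}M(1+\sigma)+\sigma M(\sigma)+2\sqrt{M(2\sigma)E(0)}
\le(h^{-1}+3)\,T^{1+\sigma}.
\]
Taking $\sigma=0$ and $h=1$, we also get $w(u_0)^2\le4T$ for every $u_0>0$.

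For the lower bound, let $r=\lceil\lambda^{1/3}\rceil$. Adding \eqref{e:first}
and \eqref{e:second} at $s=0,2,\dots,2j-2$ yields
\begin{equation}\label{e:moments}
M(2j)=\prod_{i=0}^{j-1}\frac{2i+1}{2i+2}\bigl(\lambda+i(i+1)\bigr)
\asymp\frac{\lambda^j}{\sqrt j}\qquad(1\le j\le2r),
\end{equation}
by Wallis's product and because $\sum_{i<2r}i(i+1)\ll\lambda$. For any $s,U>0$,
splitting the integral at $U$ gives
\[
M(s)\le s^{-1}U^s\|w\|_\infty^2+U^{-s}M(2s).
\]
Choose $s=2r$ and $U^s=2M(2s)/M(s)$. Then
\[
\|w\|_\infty^2\ge\frac{r\,M(2r)^2}{2M(4r)}\asymp\sqrt r\asymp T^{1/3}.
\qedhere
\]
\end{proof}

\begin{lemma}\label{l:hol}
In Case 2 we have $\|w\|_\infty\asymp k^{1/4}$, and
\[
\sum_{u\in P}u^{s-1}w(u)\ll h^{-1}k^{s-1/4}+u_0^{s-1}k^{1/4}
\qquad(0<s\le1).
\]
\end{lemma}

\begin{proof}
Here $c^2=2^k/\Gamma(k)$. Stirling's formula gives
$\|w\|_\infty=w(k/2)\asymp k^{1/4}$ and
$\int_0^\infty u^{s-1}w\,du=c\,\Gamma(k/2+s)\asymp k^{s-1/4}$. The function
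$u^{s-1}w$ increases and then decreases, so its variation on $[u_0,\infty)$ is
at most $2u_0^{s-1}\|w\|_\infty$. Now apply \eqref{e:sample}.
\end{proof}

\section{Global bounds for forms of minimal type}

\subsection{Setup and the hybrid theorem}\label{s:setup}
Let $\pi$ be a cuspidal automorphic representation of $G(\A)$ with trivial
central character and conductor $C=N^4$, where $N=\prod p^{n_p}$ is odd and
$\pi_p$ is supercuspidal for all $p\mid N$. Either $\pi_\infty$ is a principal
series with Laplace eigenvalue $\lambda=\frac14+t^2$ (Case 1, $T=1+|t|$), or it
is a discrete series of lowest weight $k$ (Case 2, $T=k$). A form
$\phi=\otimes\phi_v\in\pi$ is \emph{of minimal type} if $\phi_p$ is a minimal
vector for $p\mid N$, $\phi_p$ is spherical for $p\nmid N$, and $\phi_\infty$
has weight $0$ in Case 1 and weight $k$ in Case 2.

Write $L(s,\pi)=\sum\lambda_\pi(m)m^{-s}$, and let $\delta_\pi$ be any number
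such that $|\lambda_\pi(m)|\le d(m)m^{\delta_\pi}$ for all $m$. Necessarily
$\delta_\pi\ge0$, and the value $1/2$ is always admissible by unitarity.

\begin{theorem}[{\cite[Theorem 4.4]{HNS}}]\label{t:main}
Suppose that $\phi\in\pi$ is of minimal type and $\|\phi\|_2=1$. In Case 1,
\[
C^{\frac18-\eps}T^{\frac16-\eps}\ll\|\phi\|_\infty\ll
C^{\frac18+\eps}T^{\frac12+\eps}
\min\bigl(C^{\frac{\delta_\pi}2}T^{\delta_\pi},C^{\frac1{32}}\bigr).
\]
In Case 2,
\[
C^{\frac18-\eps}k^{\frac14-\eps}\ll\|\phi\|_\infty\ll
C^{\frac18+\eps}k^{\frac14+\eps}.
\]
\end{theorem}

Besides the basic theory of Whittaker models and Rankin--Selberg integrals, we
quote the following general results. Here $L^{(N)}$ denotes the Euler product
over the primes $p\nmid N$. Omitting the factors at $p\mid N$ affects the
bounds in (B) and (C) only by $O(N^\eps)$.
\begin{enumerate}
\item[(A)] In Case 1, $\lambda\ge3/16$ \cite{Selberg}. In Case 2,
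$|\lambda_\pi(m)|\le d(m)$ \cite{Deligne}.
\item[(B)] We have
$\Res_{s=1}L^{(N)}(s,\pi\times\tilde\pi)\gg(NT)^{-\eps}$ \cite{HL}.
\item[(C)] If $\Pi$ is a unitary cuspidal representation of $\GL_\ell(\A)$ with
$\ell\le5$ and analytic conductor $Q$, then
$(s-1)L^{(N)}(s,\Pi\times\tilde\Pi)\ll(NQ)^\eps$ for $1\le s\le3$
\cite[Theorem 2]{Li}.
\item[(D)] The lift $\sym^4\pi$, whose analytic conductor is
$\ll(NT)^{O(1)}$, is automorphic on $\GL_5(\A)$ \cite{Kim}. It is cuspidal
unless $\pi$ is dihedral, tetrahedral or octahedral \cite{KS}, and in those
cases $\pi_p$ is tempered for all $p\nmid N$.
\end{enumerate}

\subsection{The Whittaker expansion and the lower bounds}
The Whittaker function $W_\phi(g)=\int_{\A/\Q}\phi(n(x)g)\psi(-x)\,dx$ is a
product of local ones. Normalize $W_p(1)=1$ for $p\nmid N$ and $\|W_p\|=1$ for
$p\mid N$. There is a constant $\rho>0$ such that, whenever
$g_\infty=n(x)a(y)$,
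\begin{equation}\label{e:factor}
|W_\phi(g)|=\rho\,\bigl|w(2\pi|y|)\bigr|\prod_p|W_p(g_p)|,
\end{equation}
except that in Case 2 the left side is $0$ for $y<0$. Since $\|\phi\|_2=1$, the
Rankin--Selberg formula \cite[Lemma 2.2.3]{MV} gives
$\rho^{-2}\asymp\Res_{s=1}L^{(N)}(s,\pi\times\tilde\pi)$. By (B) and (C),
\begin{equation}\label{e:rho}
(NT)^{-\eps}\ll\rho\ll(NT)^\eps.
\end{equation}
By Lemma~\ref{l:padic},
\[
\|\phi\|_\infty\ge\|W_\phi\|_\infty\ge\rho\,\varphi(N)^{1/2}\|w\|_\infty.
\]
As $\varphi(N)^{1/2}\gg C^{1/8-\eps}$, the lower bounds in Theorem~\ref{t:main}
follow from Lemmas~\ref{l:maass} and \ref{l:hol}.

For the upper bounds we may assume, by strong approximation, that
$g_p\in G(\Z_p)$ for all $p$ and that $g_\infty=n(x)a(y)$ with
$y\ge\sqrt3/2$. Consider the expansion
$\phi(g)=\sum_{q\in\Q^\times}W_\phi(a(q)g)$. In a nonzero term, $q$ is integral
at each $p\nmid N$. At each $p\mid N$, Lemma~\ref{l:padic} puts $p^{2n_p}q$ in
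a fixed class of units modulo $p^{n_p}$. So $q=m/N^2$, where the integer $m$
lies in a single reduced residue class modulo $N$. For such $q$, the lemma and
the formula for spherical Whittaker functions give
\[
\prod_p|W_p(a(q)g_p)|=\varphi(N)^{1/2}\,|m|^{-1/2}\,|\lambda_\pi(|m|)|.
\]
Separating the two signs of $m$, we obtain
\begin{equation}\label{e:S}
|\phi(g)|\le2\rho\,C^{1/8}\max_{\substack{1\le b\le N\\(b,N)=1}}S_b,
\qquad
S_b=\sum_{\substack{m\ge1\\m\equiv b\bmod N}}
\frac{|\lambda_\pi(m)|}{\sqrt m}\,\Bigl|w\Bigl(\frac mX\Bigr)\Bigr|,
\end{equation}
where $X=N^2/(2\pi y)$. All we shall use about $y$ is that $X\le N^2$.

The next estimate is a standard consequence of (C) and (D). It is needed only
for the exponent $1/32$.

\begin{lemma}\label{l:eighth}
We have $\sum_{(m,N)=1}|\lambda_\pi(m)|^8m^{-1-\eps}\ll(NT)^\eps$.
\end{lemma}

\begin{proof}
By (D) we may assume that $\Pi=\sym^4\pi$ is cuspidal, since otherwise
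$|\lambda_\pi(m)|\le d(m)$. For $p\nmid N$ let $\alpha_p^{\pm1}$ be the Satake
parameters of $\pi_p$, with $|\alpha_p|\ge1$. By unitarity $\alpha_p$ is real
or has modulus $1$. Hence
\[
|\lambda_\pi(p^j)|^8\le(j+1)^8|\alpha_p|^{8j}\le\binom{j+255}{j}|\alpha_p|^{8j},
\qquad
|\alpha_p|^{8j}\le1+\Bigl|\sum_{i=-2}^2\alpha_p^{2ij}\Bigr|^2.
\]
With $s=1+\eps$, our sum is therefore at most
\[
\exp\Bigl(256\sum_{p\nmid N}\sum_{j\ge1}\frac{|\alpha_p|^{8j}}{jp^{js}}\Bigr)
\le\bigl(\zeta(s)L^{(N)}(s,\Pi\times\tilde\Pi)\bigr)^{256}.
\]
Apply (C) with a sufficiently small exponent.
\end{proof}

\subsection{The upper bounds}
By \eqref{e:rho} and \eqref{e:S}, it remains to show that, up to a factor
$(NT)^{O(\eps)}$,
\[
S_b\ll T^{1/2}\min\bigl((N^2T)^{\delta_\pi},N^{1/8}\bigr)\ \text{ in Case 1},
\qquad S_b\ll k^{1/4}\ \text{ in Case 2}.
\]
The points $m/X$ in $S_b$ form a progression $P$ with $u_0=b/X$ and $h=N/X$.
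In particular $h^{-1}\le N$.

\medskip
\textbf{Case 1.} The term $m=b$ is at most
$d(b)\|w\|_\infty\ll N^\eps T^{1/2}$. Let $S'$ be the sum of the other terms,
and let $\sum'$ run over $m=b+N,b+2N,\dots$. For $0\le\sigma\le1$,
Cauchy--Schwarz and \eqref{e:maass} give
\begin{equation}\label{e:master}
(S')^2\le Z(\sigma)\,X^\sigma\sum_{u\in P}u^\sigma w(u)^2
\le4NT\,(N^2T)^\sigma Z(\sigma),
\qquad
Z(\sigma)={\sum}'\frac{|\lambda_\pi(m)|^2}{m^{1+\sigma}}.
\end{equation}
Note that $\sum'm^{-1-\eps}\le\zeta(1+\eps)/N$.

First take $\sigma=\eps$. By H\"older's inequality and Lemma~\ref{l:eighth},
\[
Z(\eps)\le\Bigl({\sum}'\frac{|\lambda_\pi(m)|^8}{m^{1+\eps}}\Bigr)^{1/4}
\Bigl({\sum}'\frac1{m^{1+\eps}}\Bigr)^{3/4}\ll(NT)^\eps N^{-3/4},
\]
so $S'\ll T^{1/2}N^{1/8}(NT)^{2\eps}$. If $\delta_\pi>1/16$, then $N^{1/8}$ is
the smaller entry of the minimum and we are done. Otherwise take also
$\sigma=2\delta_\pi+2\eps\le1$. Then
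$Z(\sigma)\le\sum'd(m)^2m^{-1-2\eps}\ll1/N$, so
$S'\ll T^{1/2}(N^2T)^{\delta_\pi+\eps}$.

\medskip
\textbf{Case 2.} Put $s=\frac12+\eps$. By (A) and Lemma~\ref{l:hol},
\[
S_b\ll X^{s-1}\sum_{u\in P}u^{s-1}w(u)
\ll\frac{X^s}N\,k^{s-1/4}+b^{s-1}k^{1/4}\ll N^{2\eps}k^{1/4+\eps}.
\]
This proves Theorem~\ref{t:main}, and with it Theorem~\ref{t:intro}. \qed

\begin{thebibliography}{99}

\bibitem{AT}
E.~Assing and R.~Toma.
\newblock The orbit method in number theory through the sup-norm problem for
$\GL(2)$.
\newblock arXiv:2503.06224.

\bibitem{BT}
F.~Brumley and N.~Templier.
\newblock Large values of cusp forms on $\GL(n)$.
\newblock arXiv:1411.4317.

\bibitem{Deligne}
P.~Deligne.
\newblock La conjecture de Weil. I.
\newblock {\em Publ. Math. IH\'ES}, 43:273--307, 1974.

\bibitem{Gallagher}
P.~X. Gallagher.
\newblock The large sieve.
\newblock {\em Mathematika}, 14:14--20, 1967.

\bibitem{HL}
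J.~Hoffstein and P.~Lockhart.
\newblock Coefficients of Maass forms and the Siegel zero, with an appendix by
D.~Goldfeld, J.~Hoffstein and D.~Lieman.
\newblock {\em Ann. of Math. (2)}, 140:161--181, 1994.

\bibitem{HN}
Y.~Hu and P.~D. Nelson.
\newblock New test vector for Waldspurger's period integral, relative trace
formula, and hybrid subconvexity bounds.
\newblock arXiv:1810.11564.

\bibitem{HNS}
Y.~Hu, P.~D. Nelson, and A.~Saha.
\newblock Some analytic aspects of automorphic forms on $\GL(2)$ of minimal
type.
\newblock {\em Comment. Math. Helv.}, 94:767--801, 2019. arXiv:1709.10362.

\bibitem{IS}
H.~Iwaniec and P.~Sarnak.
\newblock $L^\infty$ norms of eigenfunctions of arithmetic surfaces.
\newblock {\em Ann. of Math. (2)}, 141:301--320, 1995.

\bibitem{JL}
H.~Jacquet and R.~P. Langlands.
\newblock {\em Automorphic forms on $\GL(2)$}.
\newblock Lecture Notes in Mathematics 114. Springer, 1970.

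\bibitem{Kim}
H.~H. Kim.
\newblock Functoriality for the exterior square of $\GL_4$ and the symmetric
fourth of $\GL_2$.
\newblock {\em J. Amer. Math. Soc.}, 16:139--183, 2003.

\bibitem{KS}
H.~H. Kim and F.~Shahidi.
\newblock Cuspidality of symmetric powers with applications.
\newblock {\em Duke Math. J.}, 112:177--197, 2002.

\bibitem{Li}
X.~Li.
\newblock Upper bounds on $L$-functions at the edge of the critical strip.
\newblock {\em Int. Math. Res. Not. IMRN}, (4):727--755, 2010.
arXiv:0904.0850.

\bibitem{MV}
Ph.~Michel and A.~Venkatesh.
\newblock The subconvexity problem for $\GL_2$.
\newblock {\em Publ. Math. IH\'ES}, 111:171--271, 2010.

\bibitem{Nelson}
P.~D. Nelson.
\newblock Microlocal lifts and quantum unique ergodicity on $\GL_2(\Q_p)$.
\newblock {\em Algebra Number Theory}, 12:2033--2064, 2018.

\bibitem{Saha}
A.~Saha.
\newblock Hybrid sup-norm bounds for Maass newforms of powerful level.
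\newblock {\em Algebra Number Theory}, 11:1009--1045, 2017.

\bibitem{Selberg}
A.~Selberg.
\newblock On the estimation of Fourier coefficients of modular forms.
\newblock In {\em Proc. Sympos. Pure Math.} VIII, pages 1--15. Amer. Math.
Soc., 1965.

\bibitem{Templier}
N.~Templier.
\newblock Large values of modular forms.
\newblock {\em Camb. J. Math.}, 2:91--116, 2014.

\bibitem{Xia}
H.~Xia.
\newblock On $L^\infty$ norms of holomorphic cusp forms.
\newblock {\em J. Number Theory}, 124:325--327, 2007.

\end{thebibliography}

\end{document}
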